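\documentclass[12pt,a4paper,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\osc}{osc}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}

\begin{document}
\title{\Large\textbf{Global well-posedness and optimal boundary regularity\\
for the $p$-Sobolev flow}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{MSC2020---} Primary: 35B65, 35K92. Secondary: 35B45, 35K61.

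\begin{abstract}
We prove that the $p$-Sobolev flow on a smooth bounded domain has a unique global
solution for every $1<p<n$ and every nonnegative initial value of unit norm in
$L^{p^*}$. At positive times the solution is comparable to the distance to the
boundary, its logarithmic time derivative is bounded, and its gradient is H\"older
continuous up to the boundary. Near the boundary it is smooth in space if $p^*$ is an
integer. Otherwise it is of class $C^{p^*+1}$, and this exponent is optimal. The same
regularity is obtained for bounded nonnegative solutions of the homogeneous Dirichlet
problem for $\partial_s v^q=\Delta_p v$ in the whole range $q>p-1>0$.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\Omega$ be a smooth bounded domain in $\R^n$, $n\ge2$. We write
$d(x):=\operatorname{dist}(x,\partial\Omega)$ and $N_\delta:=\{x\in\Omega:d(x)<\delta\}$.
For $1<p<n$ and $q+1=p^*:=\frac{np}{n-p}$, the \emph{$p$-Sobolev flow} is the problem
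\begin{equation}\label{pS}
\begin{cases}
\partial_t u^q-\Delta_p u=\lambda(t)u^q &\text{in }\Omega\times(0,\infty),\\
\|u(t)\|_{L^{q+1}(\Omega)}=1 &\text{for }t\ge0,\\
u=0 &\text{on }\partial\Omega\times(0,\infty),\\
u(\cdot,0)=u_0 &\text{in }\Omega,
\end{cases}
\end{equation}
for a nonnegative function $u$ and a multiplier $\lambda$. Here
$\Delta_pu=\dv(|\nabla u|^{p-2}\nabla u)$. Kuusi, Misawa and Nakamura
\cite[Theorem 1.1]{KMN}, building on \cite{KMN0}, showed that \eqref{pS} has a global
weak solution when $2\le p<n$ and $u_0\in W^{1,p}_0(\Omega)$ is positive and bounded.
Their solution is positive, and it is locally H\"older continuous in the interior
together with its gradient.

We remove every hypothesis on $u_0\ge0$ other than the volume constraint itself, cover
all $p$, prove uniqueness, and determine the regularity at the boundary.

\begin{thm}\label{main}
Let $1<p<n$ and $q=p^*-1$. Let $u_0\in L^{q+1}(\Omega)$ be nonnegative with
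$\|u_0\|_{L^{q+1}(\Omega)}=1$. Then \eqref{pS} has exactly one global weak solution $u$,
and $\lambda(t)=\int_\Omega|\nabla u(t)|^p\,dx$ is finite and nonincreasing for $t>0$.
For each compact interval $I\subset(0,\infty)$ there are $C,\delta>0$ such that:
\begin{enumerate}
\item[\rm(a)] $C^{-1}d\le u\le Cd$ and $|\partial_tu|\le Cu$ in $\Omega\times I$;
\item[\rm(b)] $u$ and $\nabla u$ are H\"older continuous in $\overline\Omega\times I$;
\item[\rm(c)] for $t\in I$, we have $u(t)\in C^{2+q}(\overline{N_\delta})$ if $q\notin\N$,
and $u(t)\in C^\infty(\overline{N_\delta})$ if $q\in\N$.
\end{enumerate}
If $q\notin\N$, the exponent $2+q$ is optimal for every $u_0$: given $\eps>0$, there are
arbitrarily large $t$ such that $u(t)\notin C^{2+q+\eps}(\overline{N_\delta})$ for all
$\delta>0$.
\end{thm}

The constants cannot be uniform as $t\to\infty$. Indeed, $\sup_\Omega u(t)\to\infty$ on
strictly star-shaped domains (Proposition~\ref{star}). In particular, the boundedness in
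\cite[Theorem 1.1]{KMN} is to be understood on finite time intervals, which is what is
proved there.

As in \cite{KMN}, the flow is obtained by rescaling the prototype problem
\begin{equation}\label{proto}
\begin{cases}
\partial_s v^q-\Delta_p v=0 &\text{in }\Omega\times(0,\infty),\\
v=0 &\text{on }\partial\Omega\times(0,\infty),\\
v(\cdot,0)=v_0 &\text{in }\Omega.
\end{cases}
\end{equation}
Our regularity theory for \eqref{proto} does not need $q$ to be critical.

\begin{thm}\label{main2}
Let $1<p<\infty$ and $q>p-1$. Let $v_0\in L^{q+1}(\Omega)$ be nonnegative and nonzero, and
assume that $v_0$ is bounded or that $(n-p)(q+1)\le np$. Let $v$ be the weak solution of
\eqref{proto} and $S^*:=\sup\{s:v(s)\not\equiv0\}$. Then $v$ has the properties
{\rm(a)--(c)} on each compact interval $I\subset(0,S^*)$.
\end{thm}

For $p=2$, the flow \eqref{pS} is the Yamabe flow of a Euclidean domain and \eqref{proto}
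is the fast diffusion equation. In that case DiBenedetto, Kwong and Vespri \cite{DKV}
proved the comparison with $d$ for bounded solutions, and Jin and Xiong \cite{JX1,JX2}
proved the optimal boundary regularity. Properties (a)--(c) for bounded solutions with
$p=2$ are due to these authors. See \cite{Vaz2} for the boundedness of solutions with data
in the critical Lebesgue space, and \cite{JX3} for the long-time behavior.

Less is known for $p\ne2$. The existence theory and the scaling method were developed
further by Misawa and Nakamura \cite{MN1,MN2}. B\"ogelein, Duzaar, Gianazza, Liao and
Scheven \cite{BDGLS1,BDGLS2} proved interior gradient estimates for
$p-1<q<n(p-1)/(n-p)_+$. In the same range, Gianazza and Jesus \cite{GJ} obtained boundary
H\"older estimates and a boundary Harnack inequality. The exponent $p^*-1$ lies above that
range. Gradient regularity up to the lateral boundary is recorded as an open problem by
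Strunk \cite{Strunk}. To our knowledge, (b), (c) and the two-sided bound on the time
derivative in (a) are new for every $p\neq2$, even for smooth positive data.
Sign-changing solutions are not considered here.

The proof runs as follows. The monotonicity of B\'enilan and Crandall \cite{BC} makes
almost every $v(s)$ a supersolution of an elliptic equation. This gives $v\ge cd$ without
any expansion of positivity. Next we use Krylov's boundary argument \cite{Kry}, which
combines the interior Harnack inequality with a barrier; see \cite{JTXZ} for a recent
version for linear equations degenerating at the boundary. We apply it to $v-kd$, whose
equation is nondegenerate whatever the size of $\nabla v$. It follows that
$\nabla v\neq0$ near $\partial\Omega$, and a second barrier gives $|\partial_sv|\le Cd$
there. This bound is carried across the critical points of $v$ by Bernstein's method,
applied to a quantity of Li--Yau type \cite{LY}. Lee, Lian, Yun and Zhang \cite{LLYZ}
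used Bernstein's method and regularization to bound the time derivative for the parabolic
$p$-Laplace equation. The bound $|\partial_sv|\le Cd$ reduces the boundary regularity to
elliptic Schauder theory.

Section~\ref{S2} contains the definitions and the tools we quote. Section~\ref{S3} treats
boundedness and positivity for \eqref{proto}, and Section~\ref{S4} proves
Theorem~\ref{main2}. The scaling transformation is given in Section~\ref{S5}, and
Theorem~\ref{main} is proved in Section~\ref{S6}. Appendix~\ref{AppA} proves existence and
comparison for \eqref{proto}. Appendix~\ref{AppB} contains the bootstrap argument for~(c).

\section{Preliminaries}\label{S2}

Except in Sections~\ref{S5} and \ref{S6}, we assume only that $1<p<\infty$ and
\[
m:=q+1-p>0.
\]
The norm of $L^r(\Omega)$ is $\|\cdot\|_r$. For noninteger $b>0$ we write $C^b$ for
$C^{\lfloor b\rfloor,b-\lfloor b\rfloor}$. The letters $c,C$ denote positive constants
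that may change from line to line. We put $X(\xi):=|\xi|^{p-2}\xi$ and, for $\xi\neq0$,
\[
A(\xi):=DX(\xi)=|\xi|^{p-2}\Big(\mathrm{Id}+(p-2)\frac{\xi\otimes\xi}{|\xi|^2}\Big).
\]
Thus $\Delta_pf=A(\nabla f):\nabla^2f$ wherever $f$ is $C^2$ and $\nabla f\ne0$.

\begin{lem}[Algebraic inequalities]\label{alg}
Let $\xi,\zeta\in\R^n$, not both zero. Then $X(\xi)-X(\zeta)=M(\xi-\zeta)$ for a symmetric
matrix $M$ whose eigenvalues are comparable to $(|\xi|+|\zeta|)^{p-2}$, with constants
depending only on $p$. If $0\le b\le L$, $|\zeta|\le L$ and $\eps>0$, then
\begin{equation}\label{young}
b|\zeta|^{p-1}|\xi-\zeta|\le\eps(|\xi|+|\zeta|)^{p-2}|\xi-\zeta|^2+C(\eps,p,L)\,b^2.
\end{equation}
\end{lem}

\begin{proof}
The first assertion is classical, with $M=\int_0^1A(\zeta+t(\xi-\zeta))\,dt$. If $p\ge2$ or
$|\xi|\le2|\zeta|$, then \eqref{young} follows from Cauchy's inequality. Otherwise
$|\xi-\zeta|$ is comparable to $|\xi|+|\zeta|$, and we use Young's inequality with the
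exponents $p$ and $p'>2$.
\end{proof}

\begin{dfn}\label{def}
A \emph{weak solution} of \eqref{proto} on $[0,S)$ is a nonnegative function
\[
v\in C([0,S);L^{q+1}(\Omega))\cap L^p_\loc([0,S);W^{1,p}_0(\Omega))
\]
with $v(0)=v_0$ that satisfies the equation in the sense of distributions. A \emph{weak
solution} of \eqref{pS} on $[0,T)$ is a nonnegative function $u$ in the same class, with
$u(0)=u_0$ and $\|u(t)\|_{q+1}=1$ for all $t$, that satisfies the equation in the sense of
distributions for some $\lambda\in L^1_\loc([0,T))$.
\end{dfn}

This class contains the solutions of \cite{KMN}, so Theorem~\ref{main} applies to them.
We recall the following chain rule; see \cite{AL,Otto}.

\begin{lem}[Chain rule]\label{chain}
Let $0\le v\in C([s_1,s_2];L^{q+1})\cap L^p(s_1,s_2;W_0^{1,p})$ satisfy
$\partial_sv^q=\dv F$ with $F\in L^{p'}(\Omega\times(s_1,s_2))$. Let
$0\le\psi\in W_0^{1,p}\cap L^{q+1}$, and let $H$ be nondecreasing and Lipschitz with
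$H(0)=0$. Put $B(v):=\int_\psi^vH(\xi-\psi)\,d(\xi^q)$. Then $\int_\Omega B(v(s))\,dx$ is
absolutely continuous in $s$, with derivative $-\int_\Omega F\cdot\nabla H(v-\psi)\,dx$.
\end{lem}

\begin{proof}
By monotonicity, $B(v(s+h))-B(v(s))$ lies between the products of $v^q(s+h)-v^q(s)$ with
$H(v(s)-\psi)$ and with $H(v(s+h)-\psi)$. Integrate in $x$, use the equation, divide by
$h$, integrate in $s$ and let $h\to0$.
\end{proof}

Where $v$ lies between positive constants, $w=v^q$ solves the case $\mu=0$ of
\begin{equation}\label{eqw}
\partial_sw=\dv\Big(a(w)(\mu^2+|\nabla w|^2)^{\frac{p-2}2}\nabla w\Big),
\qquad a(w):=q^{1-p}w^{\frac{(1-q)(p-1)}q}.
\end{equation}

\begin{prop}[Interior regularity]\label{int}
Let $\mu\in[0,1]$, and let $w$ be a weak solution of \eqref{eqw} in a cylinder, with
$\Gamma^{-1}\le w\le\Gamma$. Then $w$ and $\nabla w$ are bounded and H\"older continuous in
every smaller cylinder. If moreover $\mu^2+|\nabla w|^2\ge\Gamma^{-1}$, then $w$ is smooth,
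and each of its derivatives is bounded in the smaller cylinder. The bounds and exponents
depend only on $n,p,q,\Gamma$, the cylinders and the order of the derivative.
\end{prop}

\begin{proof}
The H\"older estimate for $w$ is \cite[Chapters III and IV, Theorem 1.1]{DiB}. Hence the
coefficient $a(w)$ is H\"older continuous and lies between positive constants. For bounded
solutions of equations with such a coefficient, \cite[Theorem 1.1]{BDGLS2} bounds the
gradient and its H\"older norm, for all $p>1$ and uniformly in $\mu\in[0,1]$. Under the last
hypothesis the equation is uniformly parabolic, and linear Schauder theory \cite{LSU} can be
iterated.
\end{proof}

\section{Prototype Doubly Nonlinear Equation}\label{S3}

The next theorem is essentially known \cite{AL,Otto,MN1}. A proof in our setting is given
in Appendix~\ref{AppA}.

\begin{thm}[Existence and comparison]\label{exist}
For every nonnegative $v_0\in L^{q+1}(\Omega)$, problem \eqref{proto} has a weak solution
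on $[0,\infty)$ with $\partial_sv^{(q+1)/2}\in L^2_\loc((0,\infty);L^2(\Omega))$. If
$v,\tilde v$ are weak solutions on $[0,S)$ and $v(0)\le\tilde v(0)$, then $v\le\tilde v$.
In particular, weak solutions are unique.
\end{thm}

For $k\ge0$ put $F_k(s):=\int_\Omega\int_0^{v(x,s)}(\xi-k)_+\,d(\xi^q)\,dx$.
Lemma~\ref{chain} with $\psi=0$ gives
\begin{equation}\label{Fk}
F_k'(s)=-\|\nabla(v(s)-k)_+\|_p^p,\qquad\text{in particular}\quad
\frac q{q+1}\frac d{ds}\|v(s)\|_{q+1}^{q+1}=-\|\nabla v(s)\|_p^p.
\end{equation}
Hence $\|v(s)\|_{q+1}$ and $\|v(s)\|_\infty$ are nonincreasing. If $v_0\not\equiv0$, then
$S^*>0$ and $v(s)\not\equiv0$ for all $s<S^*$.

\subsection{Boundedness of Solutions}

\begin{prop}\label{bdd}
Suppose that $(n-p)(q+1)\le np$. There is $c=c(n,p,q,\Omega)>0$ such that, for $k,s>0$,
\[
\int_{\{v_0>k\}}v_0^{q+1}\,dx\le c\,s^{\frac{q+1}m}
\quad\Longrightarrow\quad\|v(s)\|_\infty\le2k.
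\]
In particular, $v(s)$ is bounded for every $s>0$.
\end{prop}

\begin{proof}
Let $k<l$. On $\{v>l\}$ we have $v\le\frac l{l-k}(v-k)$. By Sobolev's inequality,
\[
F_l^{\frac p{q+1}}\le\Big(\frac l{l-k}\Big)^p\|(v-k)_+\|_{q+1}^p
\le-C\Big(\frac l{l-k}\Big)^pF_k'.
\]
Put $k_j=(2-2^{-j})k$, $s_j=(1-2^{-j})s$ and $Y_j=F_{k_j}(s_j)$. We integrate the inequality
for the levels $k_j<k_{j+1}$ over $(s_j,s_{j+1})$. Since $F_{k_{j+1}}$ is nonincreasing,
\[
Y_{j+1}\le\big(Cs^{-1}2^{j(p+1)}Y_j\big)^{1+\frac mp}.
\]
By the fast geometric convergence lemma \cite[Chapter I, Lemma 4.1]{DiB}, $Y_j\to0$ if
$Y_0\le cs^{(q+1)/m}$. It remains to note that $Y_0\le\int_{\{v_0>k\}}v_0^{q+1}dx$ and
$F_{2k}(s)\le Y_j$.
\end{proof}

\subsection{Positivity and Boundary Decay}

From here to the end of Section~\ref{S4}, and in Appendix~\ref{AppB}, $v$ is as in
Theorem~\ref{main2}. Thus $v$ is bounded away from $s=0$. By $I$ we denote an arbitrary
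compact interval in $(0,S^*)$, and constants may depend on $v$ and $I$. To prove an estimate
on $I$, we use earlier estimates on a slightly larger interval without further comment.

\begin{prop}\label{ghp}
There are $c_0,C_0>0$ such that $c_0d\le v\le C_0d$ in $\Omega\times I$.
\end{prop}

\begin{proof}
\textbf{Step 1: The lower bound.} For $\theta>1$, the function $\theta v(x,\theta^{-m}s)$ is
a solution with initial value $\theta v_0\ge v_0$. By comparison, as in \cite{BC},
\begin{equation}\label{BCmon}
s\mapsto s^{-1/m}v(x,s)\quad\text{is nonincreasing.}
\end{equation}
Hence $\Delta_pv=\partial_sv^q\le\frac q{ms}v^q$ in the sense of distributions. We can
therefore pick $\sigma\in(\max I,S^*)$ such that $f=v(\sigma)$ belongs to
$W_0^{1,p}\cap L^\infty$ and
\[
-\Delta_pf+Kf^{p-1}\ge f^{p-1},\qquad K:=1+\frac q{m\sigma}\|f\|_\infty^m.
\]
Let $\psi\in W_0^{1,p}$ solve $-\Delta_p\psi+K|\psi|^{p-2}\psi=f^{p-1}$. Weak comparison
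gives $0\le\psi\le f$, and $\psi\not\equiv0$ because $f\not\equiv0$. As $\psi$ and
$\Delta_p\psi$ are bounded, $\psi\in C^1(\overline\Omega)$ by \cite{Lieb}. Since
$\Delta_p\psi\le K\psi^{p-1}$, the strong maximum principle and Hopf lemma of
\cite[Theorem 5]{Vaz1} show that $\psi>0$ in $\Omega$, with positive inner normal derivative
on $\partial\Omega$. Thus $f\ge cd$, and \eqref{BCmon} gives $v(s)\ge(s/\sigma)^{1/m}cd$ for
$s\in I$.

It follows that $v^{q-1}\le C(1+d^{q-1})$ is integrable. Therefore
\begin{equation}\label{strong}
\partial_sv^q=\tfrac{2q}{q+1}\,v^{\frac{q-1}2}\,\partial_sv^{\frac{q+1}2}
\in L^1(\Omega\times I).
\end{equation}

\textbf{Step 2: The upper bound.} Let $v\le M$ for $s\ge\frac12\min I$. For
$\sigma\ge\frac12\min I$ and $\sigma<s\le\sigma+h<S^*$, put
\[
\ell(s):=(\kappa(s-\sigma))^{1/p},\qquad\xi:=\min\{d/\ell,1/2\},\qquad W:=2M(2\xi-\xi^2).
\]
In $\{d<\ell/2\}$, and for small $\ell$, we have
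\[
\Delta_pW=\Big(\frac{4M(1-\xi)}\ell\Big)^{p-2}
\Big(-\frac{4M(p-1)}{\ell^2}+\frac{4M(1-\xi)}\ell\Delta d\Big)\le-cM^{p-1}\ell^{-p}.
\]
Also $|\partial_sW^q|\le qW^q\ell'/\ell\le C\kappa M^q\ell^{-p}$. So
$\partial_sW^q\ge\Delta_pW$ in this region if $\kappa$ and $h$ are small, independently of
$\sigma$. Outside the region, $W=3M/2>v$.

Let $H_\eps(z):=\min\{z_+/\eps,1\}$. By \eqref{strong} we may test with $H_\eps(v-W)$ at
almost every time. The elliptic terms have a sign by the monotonicity of $X$. Letting
$\eps\to0$, we find that $\int_\Omega(v^q-W^q)_+dx$ is nonincreasing in $s$. It tends to zero
as $s\searrow\sigma$, because $|N_{\ell/2}|\to0$. Hence
$v(\sigma+h)\le W(\sigma+h)\le4Md/(\kappa h)^{1/p}$. Now let $\sigma+h$ range over $I$.
\end{proof}

\section{Regularity up to the Boundary}\label{S4}

Fix $x_0\in\partial\Omega$ and $s_0\in I$, and rotate so that the inner normal at $x_0$ is
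$e_n$. For small $r>0$ put $\Omega_r:=r^{-1}(\Omega-x_0)$ and
\begin{equation}\label{scale}
V(y,\tau):=r^{-1}v(x_0+ry,s_0+r^{q+1}\tau),\qquad d_r(y):=r^{-1}d(x_0+ry).
\end{equation}
Then $\partial_\tau V^q=\Delta_pV$. Let
$Q_\rho:=(B_\rho\cap\Omega_r)\times(-\rho^{q+1},0]$. In $Q_2$ we have
\begin{equation}\label{facts}
c_0d_r\le V\le C_0d_r,\qquad|\nabla d_r|=1,\qquad|\nabla^2d_r|+|d_r-y_n|\le Cr.
\end{equation}
In $B_{1/2}(e_n)\times(-1,0]$ the function $V$ lies between positive constants that do not
depend on $r$. Proposition~\ref{int} thus bounds $\nabla v(x_0+re_n,s_0)$. The same
proposition applies directly away from $\partial\Omega$, and so
\begin{equation}\label{lip}
|\nabla v|\le C\quad\text{in }\Omega\times I.
\end{equation}
Moreover, $v$ and $\nabla v$ are continuous in $\Omega\times(0,S^*)$, and $v$ is smooth near
every point at which $\nabla v\neq0$.

\subsection{Gradient Estimates}

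\begin{lem}\label{krylov}
There is $\alpha\in(0,1)$ such that $\omega(r):=\osc_{Q_1}V/d_r\le Cr^\alpha$ for small $r$,
uniformly in $x_0$ and $s_0$.
\end{lem}

\begin{proof}
Let $k_-$ and $k_+$ be the infimum and the supremum of $V/d_r$ in $Q_1$. They lie in
$[c_0,C_0]$, and $\omega=\omega(r)=k_+-k_-$.

\textbf{Step 1: Barriers.} Write $y=(y',y_n)$. For $0<\eta\le1/4$ put
\begin{gather*}
T:=\{y\in B_{3/4}\cap\Omega_r:|y'|<\tfrac12,\ d_r<\eta\}\times(-\tfrac12,0],\\
\varphi:=d_r\,(1-8|y'|^2+4\tau)+d_r^{3/2}.
\end{gather*}
For small $r$, the closure of $T$ does not meet $\{|y|=3/4\}$. On the parabolic boundary of
$T$ we have $\varphi\le0$, except on $\{d_r=\eta\}$, where $\varphi\le1$. In $T$,
\[
|\nabla\varphi|\le C,\qquad
\nabla^2\varphi=\tfrac34d_r^{-1/2}\nabla d_r\otimes\nabla d_r+O(1).
\]
Let $W=k_-d_r+\eps\varphi$ with $r\le\eps\le\eps_0$. If $\eps_0$ is small, then
$c_0/2\le|\nabla W|\le2C_0$, and \eqref{facts} gives
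\[
A(\nabla W):\nabla^2W\ge\eps(cd_r^{-1/2}-C),\qquad
qV^{q-1}\partial_\tau W\le C\eps d_r^q.
\]
We fix $\eta$ so small that $qV^{q-1}\partial_\tau W<A(\nabla W):\nabla^2W$ in $T$.

Suppose that $W\le V$ on the parabolic boundary of $T$. Then $W\le V$ in $T$. Otherwise
$W-V$ has a positive maximum at a point of $T$. There $\nabla V=\nabla W\ne0$, so $V$ is
smooth nearby, and at that point
\[
qV^{q-1}\partial_\tau V\le qV^{q-1}\partial_\tau W<A(\nabla W):\nabla^2W
\le A(\nabla V):\nabla^2V.
\]
This contradicts the equation. In the same way, $k_+d_r-\eps\varphi$ is an upper barrier.

\textbf{Step 2: An interior gain.} Suppose that $V/d_r\ge(k_-+k_+)/2$ at the point
$(e_n/2,-3/4)$. Let $U:=\{|y|<9/10,\ y_n>\eta/4\}\times(-1,0]$. For small $r$ we have
$U\subset Q_1$ and $d_r\ge\eta/8$ in $U$. Put $w=V^q$, $w_0=(k_-d_r)^q$ and $z=w-w_0\ge0$.
By Lemma~\ref{alg},
\[
a(w)X(\nabla w)-a(w_0)X(\nabla w_0)=M\nabla z+z\,\mathbf b.
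\]
In $U$, the functions $w$, $w_0$ and $|\nabla w_0|$ lie between positive constants, and
$|\nabla w|\le C$ by \eqref{lip}. So $M$ is bounded and uniformly elliptic, and $\mathbf b$
is bounded. Moreover,
\[
\partial_\tau z-\dv(M\nabla z+z\,\mathbf b)=\Delta_p(k_-d_r)=k_-^{p-1}\Delta d_r=O(r).
\]
The Harnack inequality for linear parabolic equations with bounded measurable coefficients
\cite{AS} yields
\[
z(e_n/2,-3/4)\le C(z+r)\quad\text{in }\{|y|\le3/4,\ y_n\ge\eta/2\}\times[-1/2,0].
\]
In $U$, the function $z$ is comparable to $V-k_-d_r$. Hence there are $\kappa_1,\Lambda>0$
such that, if $\omega\ge\Lambda r$, then $V-k_-d_r\ge\kappa_1\omega$ on
$\overline T\cap\{d_r=\eta\}$.

\textbf{Step 3: Iteration.} Choose $\kappa\in(0,1)$ with
$2\kappa\le\min\{\kappa_1,\eps_0/C_0\}$, and enlarge $\Lambda$ so that $2\kappa\Lambda\ge1$.
If $\omega\ge\Lambda r$, Step 1 applies with $\eps=2\kappa\omega$. Fix $\theta\in(0,1)$ so
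small that $Q_\theta\subset T$ and $\varphi\ge d_r/2$ in $Q_\theta$. Then
$V/d_r\ge k_-+\kappa\omega$ in $Q_\theta$.

If the opposite inequality holds at $(e_n/2,-3/4)$, we use $z=(k_+d_r)^q-V^q$ and the upper
barrier. This gives $V/d_r\le k_+-\kappa\omega$ in $Q_\theta$. In all cases
$\omega(\theta r)\le\max\{(1-\kappa)\omega(r),\Lambda r\}$, and the lemma follows by
iteration.
\end{proof}

\begin{lem}\label{whit}
There is $\delta>0$ such that $v$ is smooth in $N_{2\delta}\times I$ and satisfies there
\begin{gather}
c\le|\nabla v|\le C,\qquad|\nabla^2v|\le Cd^{\alpha-1},\qquad
|\partial_sv|\le Cd^{\alpha-q},\label{gain}\\
|\nabla^k\partial_s^lv|\le C_{k,l}\,d^{1-k-(q+1)l}\qquad(k,l\ge0).\label{all}
\end{gather}
\end{lem}

\begin{proof}
Let $x=x_0+re_n$ with $r=d(x)$, and use \eqref{scale}. By Lemma~\ref{krylov} at scale $2r$
and \eqref{facts}, there is $k_0\in[c_0,C_0]$ such that
\[
|V-k_0y_n|\le Cr^\alpha\quad\text{in }B_{1/2}(e_n)\times(-1,0].
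\]
By Proposition~\ref{int}, $\nabla V$ is H\"older continuous in a smaller cylinder, uniformly
in $r$. Interpolation shows that $|\nabla V-k_0e_n|\le c_0/2$ there if $r$ is small. The
second part of Proposition~\ref{int} now bounds all derivatives of $V$ near $(e_n,0)$, which
gives \eqref{all}. The function $z=V-k_0y_n$ solves the linear equation
$qV^{q-1}\partial_\tau z=A(\nabla V):\nabla^2z$. By Schauder's estimate,
$|\nabla^2V|+|\partial_\tau V|\le Cr^\alpha$ at $(e_n,0)$. Scaling back gives \eqref{gain}.
\end{proof}

We take $\delta$ so small that $d$ is smooth in $N_{2\delta}$ and $\delta^{\alpha/2}\le1/2$.

\subsection{Estimates for the Time Derivative}

The next lemma turns a power-type singularity at the boundary into decay.

\begin{lem}\label{barrier}
Let $0<\beta\le1$. Put $g=d^{\beta-2}$ if $\beta<1$, and $g=0$ if $\beta=1$. Let
$[s_1,s_2]\subset I$, and let $z$ be smooth in $N_\delta\times[s_1,s_2]$, with
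$d^{-\beta/2}z\to0$ uniformly as $d\to0$. Assume that $|z|\le Kd^{-q-1}$ and
\begin{equation}\label{ineq}
\big|qv^{q-1}\partial_sz-A(\nabla v):\nabla^2z\big|
\le K\big(d^{\alpha-1}|\nabla z|+d^{\alpha-2}|z|+g\big).
\end{equation}
Then $|z|\le Cd^\beta(s-s_1)^{-\nu}$, where $\nu=\frac{q+2}{q+1-\alpha/2}$ and $C$ depends
on $z$ only through $K$.
\end{lem}

\begin{proof}
Let $\varphi=d-d^{1+\alpha/2}$ if $\beta=1$, and $\varphi=d^\beta$ otherwise. For $f>0$ write
\[
P[f]:=-A(\nabla v):\nabla^2f-K\big(d^{\alpha-1}|\nabla f|+d^{\alpha-2}f\big).
\]
This expression is superadditive in $f$. The matrix $A(\nabla v)$ is uniformly elliptic by
\eqref{gain}. Hence, for small $d$,
\[
P[\varphi]\ge c\,(d^{\alpha/2-2}\varphi+g),\qquad P[d^{\beta/2}]>0.
\]
Put $\tau=s-s_1$ and $E:=\{d^{q+1-\alpha/2}<\kappa\tau\}$. If $\kappa$ is small, the last two
inequalities hold in $E$, and also
\[
q\nu v^{q-1}\varphi/\tau\le C\kappa d^{\alpha/2-2}\varphi\le c\,d^{\alpha/2-2}\varphi
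\quad\text{in }E.
\]
So for large $L$ and every $\eps>0$, the function $\Phi=L\tau^{-\nu}\varphi+\eps d^{\beta/2}$
satisfies
\begin{equation}\label{super}
qv^{q-1}\partial_s\Phi+P[\Phi]>Kg\quad\text{in }E.
\end{equation}
Outside $E$ we have $|z|\le Kd^\beta d^{-q-2}\le Kd^\beta(\kappa\tau)^{-\nu}\le\Phi$, if $L$
is large. Also $|z|/\Phi\to0$ uniformly as $d\to0$, and within $E$ the limit $\tau\to0$ forces
$d\to0$.

Thus, if $\Theta:=\sup|z|/\Phi>1$, the supremum is attained at a point of $E$. Changing the
sign of $z$ if necessary, we have there
\[
z=\Theta\Phi,\qquad\nabla z=\Theta\nabla\Phi,\qquad\nabla^2z\le\Theta\nabla^2\Phi,\qquad
\partial_sz\ge\Theta\partial_s\Phi.
\]
Then \eqref{super} contradicts \eqref{ineq}. Hence $|z|\le\Phi$, and we let $\eps\to0$.
\end{proof}

\begin{prop}\label{time}
We have $|\partial_sv|\le Cd$ in $\Omega\times I$.
\end{prop}

\begin{proof}
\textbf{Step 1: Near the boundary.} Let $\tilde v=v(\cdot,\cdot+h)$ and $z=(\tilde v-v)/h$,
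with $h>0$ small. In $N_\delta$,
\[
qv^{q-1}\partial_sz-A(\nabla v):\nabla^2z
=\frac{A(\nabla\tilde v)-A(\nabla v)}h:\nabla^2\tilde v
-q\,\frac{\tilde v^{q-1}-v^{q-1}}h\,\partial_s\tilde v.
\]
By \eqref{gain} and Proposition~\ref{ghp}, the right-hand side is at most
$C(d^{\alpha-1}|\nabla z|+d^{\alpha-2}|z|)$ in absolute value, and $|z|\le Cd^{\alpha-q}$.
These constants do not depend on $h$. Moreover, $|z|\le Cd/h$. We apply Lemma~\ref{barrier}
with $\beta=1$, starting from a time $s_1<\min I$, and let $h\to0$. This gives
$|\partial_sv|\le Cd$ in $N_\delta\times I$.

\textbf{Step 2: Regularization in the interior.} Let $O=\{x\in\Omega:d>\delta/4\}$, and let
$J\Subset(0,S^*)$ be an open interval containing $I$. In $O\times J$, the function $w=v^q$
satisfies $\Gamma^{-1}\le w\le\Gamma$ for some $\Gamma$, and $\nabla w$ is bounded.

For $0<\mu\le1$ there is a weak solution $w_\mu$ of \eqref{eqw} in $O\times J$, equal to $w$ on
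the parabolic boundary, with values in $[\Gamma^{-1},\Gamma]$. To see this, freeze the
coefficient as $a(f)$, where $f$ is measurable with values in $[\Gamma^{-1},\Gamma]$. The
resulting monotone problem has a unique solution \cite[Chapter III, Proposition 4.1]{Show},
with values in the same interval by the maximum principle. The solution map is continuous in
$L^2$ by monotonicity, and it is compact by the interior H\"older estimate. So Schauder's fixed
point theorem applies.

Testing with $w_\mu-w$ bounds $\nabla w_\mu$ in $L^p$, uniformly in $\mu$. By
Proposition~\ref{int}, each $w_\mu$ is smooth in the interior. Along a sequence $\mu\to0$,
$w_\mu\to\bar w$ and $\nabla w_\mu\to\nabla\bar w$ locally uniformly. The limit solves
\eqref{eqw} with $\mu=0$ and has the same data as $w$. Test the difference of the two equations
with $e=\bar w-w$. Lemma~\ref{alg} gives
\[
\frac12\frac d{ds}\int_Oe^2\,dx+c\int_O(|\nabla\bar w|+|\nabla w|)^{p-2}|\nabla e|^2\,dx
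\le C\int_O|e|\,|\nabla w|^{p-1}|\nabla e|\,dx.
\]
By \eqref{young} and Gronwall's lemma, $\bar w=w$.

Let $O'=\{x\in\Omega:d>\delta/2\}$ and $I\subset(s_1,s_2]$ with $[s_1,s_2]\subset J$. Near
$\partial O'\times[s_1,s_2]$ we have $|\nabla w|\ge c$, and hence $|\nabla w_\mu|\ge c/2$ for
small $\mu$ in the sequence. By Proposition~\ref{int}, uniformly in these $\mu$,
\begin{equation}\label{latbd}
|\nabla w_\mu|\le C\ \text{ in }O'\times[s_1,s_2],\qquad
|\partial_sw_\mu|\le C\ \text{ on }\partial O'\times[s_1,s_2].
\end{equation}

\textbf{Step 3: The Bernstein argument.} We now write $w$ for $w_\mu$ and work in
$O'\times[s_1,s_2]$. No constant depends on $\mu$. Let $G(\xi)=\frac1p(\mu^2+|\xi|^2)^{p/2}$.
Indices on $w$ and $G$ denote derivatives, $G$ is evaluated at $\nabla w$, and $a$ at $w$. With
the summation convention, the equation reads
\begin{equation}\label{nondiv}
\partial_sw=aG_{ij}w_{ij}+a'G_iw_i.
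\end{equation}
Define
\[
\cL f:=\partial_sf-aG_{ij}f_{ij}-\big(aG_{ijk}w_{ij}+a'(G_{ik}w_i+G_k)\big)f_k.
\]
Differentiating \eqref{nondiv}, we obtain
\[
\cL(\partial_sw)=b\,\partial_sw,\qquad\cL w_k=b\,w_k,\qquad
b:=a'G_{ij}w_{ij}+a''G_iw_i.
\]
Since $G_iw_i$ is bounded, \eqref{nondiv} shows that $|b|\le C(1+|\partial_sw|)$.

Let $\mathsf H=(G_{ij})$, which is positive definite, and $\mathsf W=(w_{ij})$. The matrix
$\mathsf H\mathsf W$ is similar to the symmetric matrix
$\mathsf H^{1/2}\mathsf W\mathsf H^{1/2}$. Hence
$\tr((\mathsf H\mathsf W)^2)\ge\frac1n(\tr\mathsf H\mathsf W)^2$, and by \eqref{nondiv},
\[
\cL\big(G(\nabla w)\big)=b\,G_kw_k-a\tr\big((\mathsf H\mathsf W)^2\big)
\le C(1+|\partial_sw|)-\frac{(\partial_sw-a'G_iw_i)^2}{na}\le C-c\,(\partial_sw)^2.
\]
For a large fixed $\Lambda$, both functions $Z=\pm\partial_sw+\Lambda G(\nabla w)$ therefore
satisfy
\[
\cL Z\le C-(\partial_sw)^2\le C'-\tfrac12Z^2.
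\]
Put $\tau=s-s_1$. On the parabolic boundary of $O'\times(s_1,s_2]$ we have $\tau Z\le C$ by
\eqref{latbd}. At a positive maximum of $\tau Z$ elsewhere,
\[
0\le\cL(\tau Z)\le Z+\tau\big(C'-\tfrac12Z^2\big),
\]
so again $\tau Z\le C$. As $G\ge0$, we conclude that $|\partial_sw_\mu|\le C/\tau$. Letting
$\mu\to0$ bounds $\partial_sv$ in $O'\times I$. Together with Step 1 this proves the
proposition.
\end{proof}

\begin{proof}[\normalfont\textbf{Proof of Theorem~\ref{main2}}]
Propositions~\ref{ghp} and \ref{time} give (a). The bound $|\nabla^2v|\le Cd^{\alpha-1}$ shows
that $\nabla v(s)$ is bounded in $C^\alpha(\overline{N_\delta})$ for $s\in I$. By
Proposition~\ref{int}, $v(s)$ is then bounded in $C^{1,\alpha}(\overline\Omega)$, after
decreasing $\alpha$. Since $\|v(s)-v(s')\|_\infty\le C|s-s'|$, interpolation gives
\[
\|\nabla v(s)-\nabla v(s')\|_\infty\le C|s-s'|^{\frac\alpha{1+\alpha}}.
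\]
This proves (b). Property (c) is derived from these estimates in Appendix~\ref{AppB}.
\end{proof}

\section{Nonlinear Intrinsic Scaling Transformation}\label{S5}

In this section and the next, $1<p<n$ and $q=p^*-1$. We use the transformation of
\cite[Section 4]{KMN}, attributed there to J.~L.~V\'azquez, and we also invert it. The
monotonicity of the Sobolev quotient used below goes back to \cite{BH,SV}.

Let $v$ be the solution of \eqref{proto} with $v_0=u_0$. For $0\le s<S^*$ put
\[
\gamma(s):=\|v(s)\|_{q+1},\qquad R(s):=\frac{\|\nabla v(s)\|_p^p}{\gamma(s)^p},\qquad
t(s):=\int_0^s\gamma(\sigma)^{-m}\,d\sigma,
\]
where $R(0)$ is left undefined. By \eqref{Fk} and Sobolev's inequality,
\begin{equation}\label{gamma}
(\gamma^m)'=-\frac mqR\le-c.
\end{equation}
So $S^*<\infty$, and $\gamma(s)\to0$ as $s\nearrow S^*$.

\begin{prop}[Nonlinear intrinsic scaling]\label{scaling}
The function $t(\cdot)$ maps $[0,S^*)$ onto $[0,\infty)$. Let $s(\cdot)$ be its inverse. Then
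\begin{equation}\label{defu}
u(x,t):=\frac{v(x,s(t))}{\gamma(s(t))},\qquad\lambda(t):=R(s(t))=\|\nabla u(t)\|_p^p
\end{equation}
is a global weak solution of \eqref{pS}. Every weak solution of \eqref{pS} coincides with it on
its interval of existence. The function $\lambda$ is locally Lipschitz on $(0,\infty)$, and
\begin{equation}\label{dissip}
\lambda'(t)=-pq\int_\Omega u^{q-1}(\partial_tu)^2\,dx\quad\text{for a.e. }t.
\end{equation}
\end{prop}

\begin{proof}
The map $t(\cdot)$ is a $C^1$ diffeomorphism onto some interval $[0,T^*)$, and $\gamma$ is
positive and locally absolutely continuous on $[0,S^*)$. Hence $u$ and $\lambda$ have the
regularity required in Definition~\ref{def} on $[0,T^*)$. As $s'=\gamma^m$, \eqref{gamma} gives
\[
\partial_tu^q=\gamma^{m-q}\Delta_pv-q\gamma^{m-1}\gamma'u^q=\Delta_pu+\lambda u^q
\]
in the sense of distributions.

By Theorem~\ref{main2}, $R$ is continuous on $(0,S^*)$, so $\gamma$ is $C^1$ there. Therefore
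$u$ has the properties (a)--(c) on compact subintervals of $(0,T^*)$. In particular,
$|\Delta_pu(t)|\le Cd^q$ on such intervals. By convexity, for all $t,t'\in(0,T^*)$,
\[
\lambda(t')-\lambda(t)\ge-p\int_\Omega\Delta_pu(t)\,\big(u(t')-u(t)\big)\,dx.
\]
Exchanging $t$ and $t'$ shows that $\lambda$ is locally Lipschitz. Letting $t'\to t$ from both
sides gives $\lambda'=-p\int_\Omega\Delta_pu\,\partial_tu\,dx$ almost everywhere. We insert the
equation and use $\int_\Omega u^q\partial_tu\,dx=0$ to get \eqref{dissip}.

Thus $R$ is nonincreasing. By \eqref{gamma}, $\gamma(s)^m\le C(S^*-s)$ near $S^*$, and so
$T^*=\infty$.

Finally, let $(\hat u,\hat\lambda)$ be any weak solution on $[0,T)$. Put
\[
\hat\gamma(t):=\exp\Big(-\frac1q\int_0^t\hat\lambda\Big),\qquad
\hat s(t):=\int_0^t\hat\gamma^m,\qquad\hat v(\hat s(t)):=\hat\gamma(t)\hat u(t).
\]
Then
$\partial_s\hat v^q=\hat\gamma^{q-m}(\partial_t\hat u^q-\hat\lambda\hat u^q)=\Delta_p\hat v$,
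so $\hat v$ is a weak solution of \eqref{proto} with initial value $u_0$. By
Theorem~\ref{exist}, $\hat v=v$. The volume constraint gives $\hat\gamma(t)=\gamma(\hat s(t))$.
Hence $\hat s<S^*$ and $\hat s'=\gamma(\hat s)^m$, which means that $\hat s=s$. It follows that
$\hat u=u$ and $\hat\lambda=\lambda$ almost everywhere.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{S6}

\begin{proof}[\normalfont\textbf{Proof of Theorem~\ref{main}}]
\textbf{Step 1: Existence, uniqueness and regularity.} Proposition~\ref{scaling} gives
existence, uniqueness and the assertions on $\lambda$. A compact interval in $(0,\infty)$
corresponds to a compact interval in $(0,S^*)$, on which $\gamma$ is positive and $C^1$. So
(a)--(c) follow from \eqref{defu} and Theorem~\ref{main2}.

\textbf{Step 2: Optimality.} Let $q\notin\N$. We may assume that $q+\eps<\lceil q\rceil$.
Suppose that, for every $t\ge t_1>0$, the function $u(t)$ is of class $C^{2+q+\eps}$ in some
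$\overline{N_\delta}$.

Since $\nabla u(t)\ne0$ on $\partial\Omega$, the function $\Delta_pu(t)$ is of class
$C^{q+\eps}$ near $\partial\Omega$. By (a) it is $O(d^q)$. So its Taylor polynomial of degree
$\lfloor q\rfloor$ along each normal vanishes, and $\Delta_pu(t)=O(d^{q+\eps})$. Hence
$u^{-q}\Delta_pu\to0$ as $d\to0$ for each $t\ge t_1$. By (a), this quotient is also bounded,
locally uniformly in $t$.

We integrate the identity $q\,\partial_t\log(u/d)=\lambda+u^{-q}\Delta_pu$ in time and let
$d\to0$ along a normal. Dominated convergence yields
\[
|\nabla u(x,t)|=|\nabla u(x,t_1)|\exp\Big(\frac1q\int_{t_1}^t\lambda\Big),
\qquad x\in\partial\Omega.
\]
By Sobolev's inequality $\lambda\ge c$, so the right-hand side grows at least exponentially. On
the other hand, we may integrate the equation over $\Omega\times(t_1,T)$. Since
$\int_\Omega u^q\,dx\le C$ and $\lambda\le\lambda(t_1)$,
\[
\int_{t_1}^T\!\int_{\partial\Omega}|\nabla u|^{p-1}
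=\int_{t_1}^T\lambda\int_\Omega u^q\,dx\,dt-\Big[\int_\Omega u^q\,dx\Big]_{t_1}^T\le C(1+T).
\]
This is a contradiction for large $T$.
\end{proof}

We conclude by showing that the estimates are necessarily local in time.

\begin{prop}\label{star}
Suppose that $x\cdot\mathbf n>0$ on $\partial\Omega$, where $\mathbf n$ is the outer normal.
Then every global weak solution of \eqref{pS} satisfies $\|u(t)\|_\infty\to\infty$ as
$t\to\infty$.
\end{prop}

\begin{proof}
Assume that $\|u(t_k)\|_\infty\le M$ with $1\le t_k\to\infty$, and put $u_k(t)=u(t_k+t)$ for
$0<t<1$. By \eqref{gamma}, $\frac d{dt}\log\gamma(s(t))=-\lambda/q$. Since $\|v(s)\|_\infty$ is
nonincreasing, $u_k\le Me^{\lambda(1)/q}$. Moreover, $u_k$ is bounded in
$L^\infty(0,1;W^{1,p}_0)$, and $\partial_tu_k^{(q+1)/2}\to0$ in $L^2$ by \eqref{dissip}.

Hence a subsequence converges, in every $L^r$ with $r<\infty$, to a bounded time-independent
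function $U\ge0$ in $W_0^{1,p}$ with $\|U\|_{q+1}=1$. Let $\lambda_\infty=\lim\lambda>0$. A weak
limit $\chi$ of $X(\nabla u_k)$ satisfies $-\dv\chi=\lambda_\infty U^q$. Therefore
\[
\int_0^1\!\int_\Omega\chi\cdot\nabla U=\lambda_\infty
=\lim_{k\to\infty}\int_0^1\!\int_\Omega|\nabla u_k|^p.
\]
Minty's argument gives $-\Delta_pU=\lambda_\infty U^{p^*-1}$. By \cite{Lieb,Vaz1},
$U\in C^1(\overline\Omega)$ and $\nabla U\ne0$ on $\partial\Omega$. But the Pohozaev identity
for this equation \cite{GV} states that $\int_{\partial\Omega}|\nabla U|^p\,x\cdot\mathbf n=0$,
a contradiction.
\end{proof}

\appendix

\section{Proof of Theorem~\ref{exist}}\label{AppA}

\textbf{Step 1: Existence.} Let $h>0$. For $j\ge1$, let $v_j$ minimize the strictly convex
functional
\[
f\mapsto\int_\Omega\Big(\frac hp|\nabla f|^p+\frac{|f|^{q+1}}{q+1}-v_{j-1}^qf\Big)dx
\]
over $W^{1,p}_0\cap L^{q+1}$. Then $v_j\ge0$ and $v_j^q-v_{j-1}^q=h\Delta_pv_j$. Testing with
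$v_j$, and for $j\ge2$ with $v_j-v_{j-1}$, gives
\begin{gather}
\tfrac q{q+1}\|v_j\|_{q+1}^{q+1}+h\|\nabla v_j\|_p^p
\le\tfrac q{q+1}\|v_{j-1}\|_{q+1}^{q+1},\label{d1}\\
\tfrac{4q}{(q+1)^2h}\big\|v_j^{\frac{q+1}2}-v_{j-1}^{\frac{q+1}2}\big\|_2^2
+\tfrac1p\|\nabla v_j\|_p^p\le\tfrac1p\|\nabla v_{j-1}\|_p^p.\label{d2}
\end{gather}
Together these imply $jh\|\nabla v_j\|_p^p\le C$.

Let $v^h(s)=v_j$ for $s\in((j-1)h,jh]$. By \eqref{d1}, \eqref{d2} and the theorems of Rellich
and Arzel\`a--Ascoli, along a sequence $h\to0$ the functions $(v^h)^{(q+1)/2}$ converge in
$L^1(\Omega)$, locally uniformly in $s>0$. Call the limit $v^{(q+1)/2}$. Then
\[
v\in L^p(0,\infty;W^{1,p}_0),\qquad\|v(s)\|_{q+1}\le\|v_0\|_{q+1},\qquad
\partial_sv^{\frac{q+1}2}\in L^2_\loc((0,\infty);L^2).
\]
In particular, $v\in C((0,\infty);L^{q+1})$. If $\chi$ is a weak limit of $X(\nabla v^h)$ in
$L^{p'}$, then $v^q(s)=v_0^q+\dv\int_0^s\chi$. So $v^q(s)\to v_0^q$ weakly in $L^{(q+1)/q}$ as
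$s\to0$. The convergence is strong, by the norm bound and uniform convexity.

Now \eqref{d1}, Fatou's lemma and Lemma~\ref{chain} give, for every $S>0$,
\[
\limsup_{h\to0}\int_0^S\!\int_\Omega|\nabla v^h|^p
\le\frac q{q+1}\big(\|v_0\|_{q+1}^{q+1}-\|v(S)\|_{q+1}^{q+1}\big)
=\int_0^S\!\int_\Omega\chi\cdot\nabla v.
\]
Minty's argument shows that $\chi=X(\nabla v)$.

\textbf{Step 2: Comparison.} We double the time variable, following Otto \cite{Otto}. Let
$H_\eps(z)=\min\{z_+/\eps,1\}$. Apply Lemma~\ref{chain} to $v(s)$ with $\psi=\tilde v(\sigma)$
and $H=H_\eps$. Apply it also to $\tilde v(\sigma)$ with $\psi=v(s)$ and $H(z)=-H_\eps(-z)$.
Call the two primitives $B_\eps$ and $\tilde B_\eps$. Adding the identities, we obtain
\[
\partial_s\!\int_\Omega B_\eps\,dx+\partial_\sigma\!\int_\Omega\tilde B_\eps\,dx
=-\int_\Omega H_\eps'(v-\tilde v)\big(X(\nabla v)-X(\nabla\tilde v)\big)
\cdot\nabla(v-\tilde v)\,dx\le0.
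\]
As $\eps\to0$, both primitives increase to $(v^q(s)-\tilde v^q(\sigma))_+$. Hence the continuous
function $\Psi(s,\sigma)=\int_\Omega(v^q(s)-\tilde v^q(\sigma))_+dx$ satisfies
$(\partial_s+\partial_\sigma)\Psi\le0$ in the sense of distributions. Therefore
$\Psi(s,s)\le\Psi(0,0)=0$. \qed

\section{Higher Regularity near the Boundary}\label{AppB}

We prove property (c) in Theorem~\ref{main2}. Fix $I$, and let $\delta$ be as in
Lemma~\ref{whit}. It suffices to treat times in the interior of $I$. For $b\in\R$, let $\cS^b$ be
the class of smooth functions $f$ on $N_{2\delta}\times I$ such that
\[
|\nabla^k\partial_s^lf|\le C_{k,l}\,d^{b-k-(q+1)l}\quad\text{in }N_\delta
\]
for all $k,l\ge0$, locally uniformly in the interior of $I$. Then
$\cS^b\cS^{b'}\subset\cS^{b+b'}$. By Proposition~\ref{ghp} and Lemma~\ref{whit}, $v^b\in\cS^b$
for every $b$, and $F(\nabla v)\in\cS^0$ whenever $F$ is smooth away from the origin.

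The linearization of the equation at $v$ is
\[
\cP z:=qv^{q-1}\partial_sz-A(\nabla v):\nabla^2z-\mathbf b\cdot\nabla z+b_0z,
\]
where $\mathbf b_k=\partial_{\xi_k}A(\nabla v):\nabla^2v$ and $b_0=q(q-1)v^{q-2}\partial_sv$. By
\eqref{gain}, $|\mathbf b|\le Cd^{\alpha-1}$ and $|b_0|\le Cd^{\alpha-2}$. In the scaled
cylinders of Lemma~\ref{whit}, $\cP$ is uniformly parabolic with uniformly smooth coefficients.
The interior Schauder estimates therefore give
\begin{equation}\label{sch}
|z|\le Cd^b,\quad\cP z\in\cS^{b-2}\quad\Longrightarrow\quad z\in\cS^b.
\end{equation}
Put $z_j=\partial_s^jv$. Since $\cP z_1=0$, Proposition~\ref{time} and \eqref{sch} show that
$z_1\in\cS^1$.

\medskip
\textbf{Step 1: The case $q\notin\N$.} The function $f=qv^{q-1}z_1$ belongs to $\cS^q$. The
bounds $|\nabla^kf|\le Cd^{q-k}$ for $k\le\lceil q\rceil$ imply that
$f(s)\in C^q(\overline{N_\delta})$. Now $v(s)\in C^{1,\alpha}(\overline\Omega)$ vanishes on
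$\partial\Omega$ and solves the uniformly elliptic equation
\begin{equation}\label{ell}
A(\nabla v):\nabla^2v=f\quad\text{in }N_\delta.
\end{equation}
It is smooth near $\{d=\delta\}$. By \cite[Lemma 6.18]{GT}, $v(s)$ is of class $C^{2,\alpha'}$
up to $\partial\Omega$ for some $\alpha'>0$. Repeated use of \cite[Theorem 6.19]{GT} then gives
$v(s)\in C^{2+q}(\overline{N_\delta})$.

\medskip
\textbf{Step 2: Higher time derivatives.} We claim that $z_j\in\cS^\beta$ for all $j\ge1$ and all
$\beta\in(0,1)$. Assume this for $z_1,\dots,z_j$. Differentiating the equation $j$ times in $s$
gives $\cP z_j=g_j$. Here $g_1=0$, and $g_j$ is a linear combination of terms of two kinds:
\begin{itemize}
\item $v^{q-l}z_{i_1}\cdots z_{i_l}$, with all indices between $1$ and $j$;
\item $F(\nabla v)\nabla z_{i_1}\cdots\nabla z_{i_l}\nabla^2z_{i_0}$, with all indices less than
$j$.
\end{itemize}
Terms of the first kind lie in $\cS^{q-\eps}$ for every $\eps>0$, so their time derivatives lie
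in $\cS^{-1-\eps}$. The time derivative of a term of the second kind involves only
$z_0,\dots,z_j$, so it also lies in $\cS^{-1-\eps}$. Hence $\partial_sg_j\in\cS^{\beta-2}$ for
every $\beta<1$.

Since $z_1\in\cS^1$, the time derivatives of the four coefficients of $\cP$ belong to
$\cS^{q-1}$, $\cS^0$, $\cS^{-1}$ and $\cS^{-2}$, in that order. Thus
$(\partial_s\cP)z_j\in\cS^{\beta-2}$. By the mean value theorem, the difference quotient
$z=(z_j(\cdot+h)-z_j)/h$ satisfies
\[
|\cP z|\le Cd^{\beta-2},\qquad|z|\le Cd^{\beta-q-1},\qquad|z|\le Cd^\beta/h,
\]
with $C$ independent of $h$. Lemma~\ref{barrier} and the limit $h\to0$ give
$|z_{j+1}|\le Cd^\beta$. As $\cP z_{j+1}=\partial_sg_j-(\partial_s\cP)z_j\in\cS^{\beta-2}$, the
claim follows from \eqref{sch}.

\medskip
\textbf{Step 3: The case $q\in\N$.} Fix $s$. By Step 2, every $z_j$ belongs to
$C^\alpha(\overline{N_\delta})\cap W^{1,2}(N_\delta)$ and vanishes on $\partial\Omega$. For
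$j\ge1$,
\begin{equation}\label{ellj}
\dv\big(A(\nabla v)\nabla z_j\big)=\partial_s^{j+1}v^q+\dv\mathbf F_j,
\end{equation}
where $\mathbf F_j$ is a polynomial in $\nabla z_1,\dots,\nabla z_{j-1}$ whose coefficients are
smooth functions of $\nabla v$. Since $q\in\N$, the term $\partial_s^{j+1}v^q$ is a polynomial in
$z_0,\dots,z_{j+1}$.

Suppose that all $z_j$, $j\ge0$, lie in $C^{k,\alpha}(\overline{N_\delta})$; this holds for
$k=0$. Then $v\in C^{k+1,\alpha}$, by (b) if $k=0$, and by \eqref{ell} and Schauder theory if
$k\ge1$. If $z_0,\dots,z_{j-1}\in C^{k+1,\alpha}$, then $A(\nabla v)$, $\mathbf F_j$ and
$\partial_s^{j+1}v^q$ all lie in $C^{k,\alpha}$. The boundary Schauder estimates for
\eqref{ellj} \cite[Section 8.11 and Theorem 6.19]{GT} give $z_j\in C^{k+1,\alpha}$. Induction on
$j$, and then on $k$, shows that $v(s)\in C^\infty(\overline{N_\delta})$. \qed

\begin{thebibliography}{99}
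\small

\bibitem{AL} H.~W. Alt and S. Luckhaus, Quasilinear elliptic-parabolic differential equations,
\textit{Math. Z.} \textbf{183} (1983), 311--341.

\bibitem{AS} D.~G. Aronson and J. Serrin, Local behavior of solutions of quasilinear parabolic
equations, \textit{Arch. Rational Mech. Anal.} \textbf{25} (1967), 81--122.

\bibitem{BC} Ph. B\'enilan and M.~G. Crandall, Regularizing effects of homogeneous evolution
equations, in \textit{Contributions to Analysis and Geometry}, Johns Hopkins Univ. Press, 1981,
23--39.

\bibitem{BH} J.~G. Berryman and C.~J. Holland, Stability of the separable solution for fast
diffusion, \textit{Arch. Rational Mech. Anal.} \textbf{74} (1980), 379--388.

\bibitem{BDGLS1} V. B\"ogelein, F. Duzaar, U. Gianazza, N. Liao and C. Scheven, H\"older
continuity of the gradient of solutions to doubly non-linear parabolic equations,
arXiv:2305.08539.

\bibitem{BDGLS2} V. B\"ogelein, F. Duzaar, U. Gianazza, N. Liao and C. Scheven, Schauder
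estimates for parabolic $p$-Laplace systems, arXiv:2507.15722.

\bibitem{DiB} E. DiBenedetto, \textit{Degenerate Parabolic Equations}, Springer, 1993.

\bibitem{DKV} E. DiBenedetto, Y.~C. Kwong and V. Vespri, Local space-analyticity of solutions of
certain singular parabolic equations, \textit{Indiana Univ. Math. J.} \textbf{40} (1991),
741--765.

\bibitem{GJ} U. Gianazza and D. Jesus, Boundary estimates for doubly nonlinear parabolic
equations, preprint (2024).

\bibitem{GT} D. Gilbarg and N.~S. Trudinger, \textit{Elliptic Partial Differential Equations of
Second Order}, 2nd ed., Springer, 1983.

\bibitem{GV} M. Guedda and L. V\'eron, Quasilinear elliptic equations involving critical Sobolev
exponents, \textit{Nonlinear Anal.} \textbf{13} (1989), 879--902.

\bibitem{JTXZ} T. Jin, X. Tu, J. Xiong and Z. Zheng, Optimal regularity and fine asymptotics for
very fast diffusion equations in bounded domains, arXiv:2608.28984.

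\bibitem{JX1} T. Jin and J. Xiong, Optimal boundary regularity for fast diffusion equations in
bounded domains, \textit{Amer. J. Math.} \textbf{145} (2023), 151--219.

\bibitem{JX2} T. Jin and J. Xiong, Regularity of solutions to the Dirichlet problem for fast
diffusion equations, \textit{Adv. Math.} (2025).

\bibitem{JX3} T. Jin and J. Xiong, Bubbling and extinction for some fast diffusion equations in
bounded domains, \textit{Trans. Amer. Math. Soc. Ser. B} \textbf{10} (2023), 1287--1332.

\bibitem{Kry} N.~V. Krylov, Boundedly inhomogeneous elliptic and parabolic equations in a domain,
\textit{Izv. Akad. Nauk SSSR Ser. Mat.} \textbf{47} (1983), 75--108.

\bibitem{KMN0} T. Kuusi, M. Misawa and K. Nakamura, Regularity estimates for the $p$-Sobolev
flow, \textit{J. Geom. Anal.} \textbf{30} (2020); arXiv:2103.15259.

\bibitem{KMN} T. Kuusi, M. Misawa and K. Nakamura, Global existence for the $p$-Sobolev flow,
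\textit{J. Differential Equations} \textbf{279} (2021); arXiv:2103.15817.

\bibitem{LSU} O.~A. Lady\v zenskaja, V.~A. Solonnikov and N.~N. Ural'ceva, \textit{Linear and
Quasilinear Equations of Parabolic Type}, Amer. Math. Soc., 1968.

\bibitem{LLYZ} S.-C. Lee, Y. Lian, H. Yun and K. Zhang, Time derivative estimates for parabolic
$p$-Laplace equations and applications to optimal regularity, arXiv:2503.04384.

\bibitem{LY} P. Li and S.-T. Yau, On the parabolic kernel of the Schr\"odinger operator,
\textit{Acta Math.} \textbf{156} (1986), 153--201.

\bibitem{Lieb} G.~M. Lieberman, Boundary regularity for solutions of degenerate elliptic
equations, \textit{Nonlinear Anal.} \textbf{12} (1988), 1203--1219.

\bibitem{MN1} M. Misawa and K. Nakamura, Existence of a sign-changing weak solution to doubly
nonlinear parabolic equations, \textit{J. Geom. Anal.} \textbf{33} (2023).

\bibitem{MN2} M. Misawa and K. Nakamura, Intrinsic scaling method for doubly nonlinear parabolic
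equations and its application, \textit{Adv. Calc. Var.} \textbf{16} (2023).

\bibitem{Otto} F. Otto, $L^1$-contraction and uniqueness for quasilinear elliptic-parabolic
equations, \textit{J. Differential Equations} \textbf{131} (1996), 20--38.

\bibitem{SV} G. Savar\'e and V. Vespri, The asymptotic profile of solutions of a class of doubly
nonlinear equations, \textit{Nonlinear Anal.} \textbf{22} (1994), 1553--1565.

\bibitem{Show} R.~E. Showalter, \textit{Monotone Operators in Banach Space and Nonlinear Partial
Differential Equations}, Amer. Math. Soc., 1997.

\bibitem{Strunk} M. Strunk, Gradient regularity for a class of doubly nonlinear parabolic partial
differential equations, arXiv:2407.05631.

\bibitem{Vaz1} J.~L. V\'azquez, A strong maximum principle for some quasilinear elliptic
equations, \textit{Appl. Math. Optim.} \textbf{12} (1984), 191--202.

\bibitem{Vaz2} J.~L. V\'azquez, \textit{Smoothing and Decay Estimates for Nonlinear Diffusion
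Equations}, Oxford Univ. Press, 2006.

\end{thebibliography}
\end{document}
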